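# Non-Abelian Modulation Equations for the Schlesinger System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Schlesinger equation with a small parameter $\epsilon$ have long been pictured as finite-gap solutions on a slowly moving spectral curve. Takasaki proposed an equation for this motion, and Krichever obtained a corrected one by formal multiscale analysis. Both assume a smooth spectral curve. We consider matrices of size $r\ell$ whose spectral curve is, up to $O(\epsilon)$, a smooth $r$-sheeted curve $C$ counted $\ell$ times. For all $r$ and $\ell$ we prove a modulation theorem with error $O(\epsilon)$ over slow times of order one. The curve moves with the real parts of the periods of $\mu\,d\lambda$ held constant. The eigenvectors form a bundle of rank $\ell$ on $C$, and this bundle follows an isomonodromic deformation on $C$, twisted by a rapidly rotating unitary character. Thus for $\ell\ge2$ the slow dynamics of an isomonodromic problem on the sphere is an isomonodromic problem on the spectral curve.

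## 1. Introduction

The comparison of isomonodromic with isospectral deformations goes back to the 1910s. Boutroux [4] found that Painlevé transcendents are asymptotic to elliptic functions whose modulus drifts slowly. Garnier [11] froze the poles in the Schlesinger equation and integrated the resulting system by Abelian functions. Much later, the work of Flaschka, Forest and McLaughlin [8] on modulated waves provided a language for the slow motion of a spectral curve.

Takasaki [20] applied this language to the isomonodromic deformations of

$$\epsilon\frac{dY}{d\lambda}=M(\lambda)Y,\qquad M(\lambda)=\sum_{i=1}^N\frac{A_i}{\lambda-T_i}.\tag{1.1}$$

By a heuristic JWKB argument he obtained the modulation equation $\partial\, dS/\partial T_i=d\Omega_i$ for the differential $dS=\mu\,d\lambda$ on the curve $\det(M-\mu I)=0$. He solved it by holding the $A$-periods of $dS$ constant, and he left its validity open. Krichever [14] returned to the problem with multiscale perturbation theory, and found that the conserved quantities are the real parts of all periods. His result is the closest to ours, and its derivation is formal. Rigorous asymptotics are available for Painlevé equations with $2\times2$ Lax pairs; see [9, 19] for elliptic asymptotics and [1] for recent exact WKB results.

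In all these works the limiting eigenvalues of $M(\lambda)$ are generically simple, so that the eigenvectors form a line bundle. We allow every eigenvalue to have multiplicity $\ell$. The limiting spectral curve is then non-reduced, and the eigenvectors form a bundle $W$ of rank $\ell$ on its support $C$. An equation for the curve alone cannot describe this situation, because $W$ has moduli that the fast flow does not move. We show that the $O(\epsilon)$ part of $M$ defines a logarithmic connection $\nabla$ on $W$, and that the correct modulation equation is the following pair of conditions:

$$\operatorname{Re}\oint dS\ \text{ is constant},\qquad \text{the monodromy of }\nabla-\epsilon^{-1}dS\text{ on }C\text{ is constant}.$$

We prove that the true solution follows this system with error $O(\epsilon)$. No condition is placed on the frequencies of the fast motion or on Stokes graphs, and the solution may pass through its poles. The case $\ell=1$ is included, and there the first condition is Krichever's equation. The main content of the paper is the case $\ell\ge2$, for which we have found neither the statement nor a formal version in the literature.

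Several ingredients are borrowed. Bundles of higher rank on spectral curves occur in the work of Krichever and Novikov [15], and as non-abelian spectral data in [13, 10]. The connection $\nabla$ is a form of the transport equation for a degenerate eigenvalue [21, 7]. That a bundle on a Lagrangian curve is quantized by a twisted flat connection is known at the formal level [5, 2]. The almost invariant subspaces of Section 6 are standard in adiabatic theory [18]. Our contribution is the modulation equation and the estimates that justify it.

Sections 2 and 3 contain preliminaries and the construction of $\nabla$. Section 4 formulates the modulation equation and the theorem. Section 5 introduces coordinates that remain valid at poles of the solution. Section 6 constructs an adiabatic invariant, and Section 7 shows that this invariant controls the system. The proof is completed in Section 8, and Section 9 lists what remains open.

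## 2. Schlesinger Equation with Small Parameter

We take $\epsilon>0$; any other fixed argument of $\epsilon$ can be absorbed into the $A_i$. The equation is

$$\epsilon\frac{\partial A_i}{\partial T_j}=\frac{[A_i,A_j]}{T_i-T_j}\quad(j\ne i),\qquad \epsilon\frac{\partial A_i}{\partial T_i}=-\sum_{k\ne i}\frac{[A_i,A_k]}{T_i-T_k}.\tag{2.1}$$

We put $A_\infty=-\sum A_i$. A prime denotes $d/d\lambda$, and a gauge transformation $H$ acts by $M\mapsto HMH^{-1}+\epsilon H'H^{-1}$. Two classical facts will be used.

**Malgrange's theorem** [17]. The initial system (1.1) extends to an integrable logarithmic connection on a bundle $\mathcal E$ over the product of $\mathbf P^1$ with the universal cover of the space of distinct $T_i$. The solution of (2.1) is meromorphic on this cover. Wherever $\mathcal E_T$ is trivial, the solution is regular and consists of the residues of the connection in a global frame. For $\tilde T$ near $T$, one obtains $\mathcal E_{\tilde T}$ by translating the system in a small disc around each $T_i$ and regluing by parallel transport. In particular, the conjugacy classes of the residues are constant.

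**Factorization near the identity** (see [9]). Let $J=I+O(\epsilon)$ be holomorphic on fixed annuli around the boundaries of finitely many disjoint discs. Then $J=J_+J_-$, where $J_+$ is holomorphic in the discs and $J_-$ is holomorphic outside them, including at $\infty$. Both factors are $I+O(\epsilon)$, and both continue across the annuli with this estimate.

## 3. Spectral Curve with Multiplicity

### 3.1 Admissible Curves

Let $r,N\ge2$, $f(\lambda)=\prod(\lambda-T_i)$ and $w=f\mu$. Consider

$$F(\lambda,w)=w^r+c_1(\lambda)w^{r-1}+\dots+c_r(\lambda),\qquad \deg c_k\le k(N-1).$$

We call the curve $F=0$ *admissible* if its affine part is nonsingular, and if $dS=\mu\,d\lambda$ has $r$ distinct residues over each of $T_1,\dots,T_N,\infty$. Its compactification $\pi:C\to\mathbf P^1$ is then smooth and connected, of genus $g=\frac12(r-1)(rN-r-2)$. The ramification need not be simple.

Let $\mathcal P=\pi^{-1}\{T_1,\dots,T_N,\infty\}$ and $\theta_P=\operatorname{Res}_PdS$. A *logarithmic form* will mean a form with at most simple poles on $\mathcal P$ and no other poles. On the affine part, such forms are generated by $d\lambda/(fF_w)$. We fix $R$ so that $|\lambda|<R$ contains the $T_i$ and all branch points.

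### 3.2 Eigenvector Bundle

Let $m(\lambda)$ be the companion matrix of $F$, with ones above the diagonal and last row $(-c_r,\dots,-c_1)$. Put

$$\phi={}^t(1,w,\dots,w^{r-1}),\qquad \phi^\vee=(p_{r-1},\dots,p_0),\qquad p_k=w^k+c_1w^{k-1}+\dots+c_k.$$

We have $\phi^\vee(w)\phi(\tilde w)=(F(w)-F(\tilde w))/(w-\tilde w)$. On $C$,

$$m\phi=w\phi,\qquad\phi^\vee m=w\phi^\vee,\qquad\phi^\vee\phi=F_w,\qquad\phi^\vee\partial_w\phi=\tfrac12F_{ww}.\tag{3.1}$$

From now on $m,\phi,\phi^\vee$ are tensored with $I_\ell$. Over $|\lambda|>R$ the curve consists of $r$ discs with points $P_\alpha(\lambda)$. We set

$$\Phi=(\phi(P_1),\dots,\phi(P_r)),\qquad\Lambda=\operatorname{diag}(\mu(P_\alpha)I_\ell),\qquad\text{so that }\ m\Phi=f\Phi\Lambda.$$

A holomorphic $\ell\times\ell$ matrix $h$ on the part of $C$ over a large disc has a unique expansion $h=\sum_{k<r}h_k(\lambda)w^k$. Define $\hat h=\sum m^k(I_r\otimes h_k)$. This matrix commutes with $m$ and satisfies $\hat h\phi=\phi h$. Near the boundary it equals $\Phi\operatorname{diag}(h(P_\alpha))\Phi^{-1}$. By the maximum principle, $h_k$ and $\hat h$ are bounded by a constant times $\sup|h|$.

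We say that $M^0=\sum A_i^0/(\lambda-T_i)$ has *type* $(C,\ell)$ if it has size $n=r\ell$ and

$$F(\lambda,fM^0(\lambda))=0.$$

Letting $w$ act as $fM^0$ makes $\mathcal O^n$ a torsion-free sheaf on the smooth affine curve, hence a vector bundle of rank $\ell$. This bundle is holomorphically trivial because the curve is non-compact. The same applies to $m$. Consequently $M^0$ is holomorphically conjugate to $m/f$ over $\mathbf C$. It is also holomorphically conjugate to $\Lambda$ over $|\lambda|>R$, including $\infty$. We call these the *inner* and *outer* charts.

The eigenvectors of $M^0$ therefore form a subbundle $W\subset\mathcal O_C^n$ of rank $\ell$. Let $\Pi$ be the spectral projector onto $W$, defined away from the ramification points. In the inner chart $W$ has the frame $\phi$, and $\Pi=\phi\phi^\vee/F_w$.

Conversely, let $W$ be any bundle of rank $\ell$ on $C$. Choose frames over the two charts, with coordinates related by $y_0=q_\alpha y_\infty$ on the sheet $\alpha$. The matrix

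$$G=\Phi\operatorname{diag}(q_\alpha)\tag{3.2}$$

glues $m/f$ and $\Lambda$ into a Higgs bundle $E(W)$ on $\mathbf P^1$ with eigenvector bundle $W$. A change of inner frame acts by $\hat h$, so $E(W)$ depends only on $W$. This is the usual direct image construction [3]. If the underlying bundle is trivial, $E(W)$ is a matrix of type $(C,\ell)$, determined up to constant conjugation.

### 3.3 Reduced Connection

For $M^1=\sum A_i^1/(\lambda-T_i)$, define a connection on $W$ by

$$\nabla[M^0,M^1]=\Pi\circ(d-M^1d\lambda)-\tfrac12\,d\log F_w .\tag{3.3}$$

The definition is covariant under $M^0\mapsto HM^0H^{-1}$, $M^1\mapsto HM^1H^{-1}+H'H^{-1}$. It is unchanged when a commutator $[\xi,M^0]$ is added to $M^1$.

Write $M^1=X_0/f$ in the inner chart and $M^1=X_\infty/\lambda$ in the outer chart. Then $\nabla=d-B$, where

$$B_0=\Bigl(\phi^\vee X_0\phi+\tfrac12fF_{\lambda w}\Bigr)\frac{d\lambda}{fF_w},\qquad B_\infty=(X_\infty)_{\alpha\alpha}\frac{d\lambda}{\lambda}+\tfrac12\,d\log F_w.\tag{3.4}$$

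For the first formula, (3.1) gives $\phi^\vee d\phi=\frac12F_{ww}dw$, which cancels the $dw$ term of $\frac12dF_w$. Thus $\nabla$ is regular at the ramification points and logarithmic on $\mathcal P$. At a point over $T_i$, the residue of $B$ is the compression of $A_i^1$ to the eigenspace of $A_i^0$. The same holds over $\infty$, with the scalar shift $-\frac12(r-1)(N-1)$.

Call $X_0$ *normal* if only its last block row is nonzero, and call $X_\infty$ *normal* if it is block diagonal.

**Proposition 1.** *In either chart, every logarithmic form $B$ comes from a unique normal matrix $X(B)$. Any holomorphic $X$ with the form $B$ equals $X(B)+[m,\xi]$ in the inner chart and $X(B)+[\lambda\Lambda,\xi]$ in the outer chart, with $\xi$ holomorphic. On bounded inner discs and smaller outer discs, $X(B)$ is Lipschitz in $B$ and $\xi$ is bounded by a constant times $X$, in sup norms.*

*Proof.* If the last block row of a normal $X_0$ is $(b_0,\dots,b_{r-1})$, then $\phi^\vee X_0\phi=\sum b_kw^k$. This is an arbitrary holomorphic matrix on the curve, which proves the first claim.

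For general $X_0$, define the block rows of $\xi$ by $\xi_1=0$ and $\xi_{j+1}=\xi_jm+(X_0)_j$. Then $X_0-[m,\xi]$ is normal and has the same $B$. In the outer chart, divide the off-diagonal blocks by $\lambda(\mu(P_\alpha)-\mu(P_\beta))$, which does not vanish even at $\infty$. The bounds follow from these formulas and Section 3.2. Q.E.D.

**Proposition 2.** *For $M^0$ of type $(C,\ell)$, every logarithmic connection on $W$ equals $\nabla[M^0,M^1]$ for some $M^1$.*

*Proof.* Consider the sheaf map $M^1d\lambda\mapsto\Pi M^1\Pi\,d\lambda$, from matrix-valued logarithmic forms on $\mathbf P^1$ to the direct image of the $\operatorname{End}W$-valued logarithmic forms. By Proposition 1 it is surjective, and its kernel is the image of $\operatorname{ad}M^0$. This kernel is a quotient of a trivial bundle on $\mathbf P^1$, so its $H^1$ vanishes. The map is therefore surjective on global sections. Q.E.D.

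## 4. Modulation Equation

### 4.1 Motion of the Curve

Let $T(s)$, $0\le s\le1$, be a $C^1$ path of distinct poles. The first part of the modulation equation is

$$\frac{d\theta_P}{ds}=0,\qquad\frac{d}{ds}\operatorname{Re}\oint_\gamma dS_s=0\quad\text{for all cycles }\gamma\subset C_s\setminus\mathcal P.\tag{4.1}$$

For fixed $T$ and $\theta$, admissible curves depend on $g$ parameters, and the derivatives of $dS$ in these parameters form a basis of holomorphic differentials [20, Proposition 1]. Such a differential is determined by the real parts of its periods. Hence $T$ and the real periods over a basis of $H_1(C)$ are local real-analytic coordinates. It follows that (4.1) has a unique solution through each admissible curve, for short time at least. This solution is $C^1$, and it is real-analytic if $T(s)$ is.

We work under the following

**Assumption**

- Equation (4.1) has a solution $C_s$ by admissible curves for $0\le s\le1$.
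- The initial value at $T(0)$ is $A_i=A_i^0+\epsilon A_i^1+O(\epsilon^2)$, where $M^0$ has type $(C_0,\ell)$.
- Write $\nabla[M^0,M^1]=d-B$, and let $\mathcal N_P$ be the spectrum of $\operatorname{Res}_PB$. For each $P\in\mathcal P$, no two elements of $\mathcal N_P$ differ by a nonzero integer.

The last condition allows repeated eigenvalues, and it is empty for $\ell=1$. We choose $R$ to serve for all $s$.

### 4.2 Motion of the Connection

The family $C_s\setminus\mathcal P$ is topologically trivial, so we may identify its fundamental groups. Let $\sigma$ be the monodromy representation of $\nabla[M^0,M^1]$, and let $\mathbb T=\operatorname{Hom}(H_1(C,\mathbf Z),U(1))$.

For $\chi\in\mathbb T$, let $(W_{s,\chi},\nabla_{s,\chi})$ be the logarithmic connection on $C_s$ with monodromy $\sigma\chi$ and exponents in $\mathcal N_P$. It exists and is unique up to isomorphism [6]. It is the isomonodromic deformation of the initial connection, tensored with a unitary flat line bundle.

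The second part of the modulation equation says that $\nabla-\epsilon^{-1}dS_s$ has constant monodromy and exponents. Its solution is $(W_{s,\chi},\nabla_{s,\chi})$ with $\chi=\chi_s^\epsilon$, where

$$\chi_s^\epsilon(\gamma)=\exp\Bigl(-\frac1\epsilon\Bigl[\oint_\gamma dS_s-\oint_\gamma dS_0\Bigr]\Bigr).\tag{4.2}$$

By (4.1) this character is unitary, and it is trivial on small loops around $\mathcal P$. All the fast motion is contained in it. The projectivized connection does not depend on $\epsilon$.

### 4.3 Validity of the Modulation Equation

Let $\mathcal Z\subset[0,1]\times\mathbb T$ be the closed set where the bundle underlying $E(W_{s,\chi})$ is nontrivial. It does not contain $(0,1)$.

**Theorem.** *Let $\mathcal K$ be a compact subset of the complement of $\mathcal Z$. For all sufficiently small $\epsilon$, and all $s$ such that $(s,\chi)=(s,\chi_s^\epsilon)$ lies in $\mathcal K$, the solution of (2.1) is regular at $T(s)$. After a conjugation independent of $\lambda$, it has the form*

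$$M(\lambda;T(s))=M^*(\lambda)+\epsilon\tilde M^1(\lambda).$$

*Here $M^*$ is a matrix of type $(C_s,\ell)$ representing $E(W_{s,\chi})$, the residues of $M^*$ and $\tilde M^1$ are $O(1)$, and*

$$\nabla[M^*,\tilde M^1]=\nabla_{s,\chi}+O(\epsilon).$$

*The constants are independent of $s$ and $\epsilon$.*

The trajectory may cross $\mathcal Z$ any number of times before it reaches $s$. Proposition 8 below is a version of the theorem with no exceptional set.

## 5. Presentations of the Linear System

Throughout the proof, $O(\cdot)$ is uniform in $s,\chi,\epsilon$. Its constant may depend on the constants in the hypotheses of the statement at hand.

### 5.1 Definition

For $0<\rho\le2$, put

$$U_0^\rho=\{|\lambda|<(4+\rho)R\},\qquad U_\infty^\rho=\{|\lambda|>(4-\rho)R\}\cup\{\infty\}.$$

A *presentation of level $\rho$* at time $s$ is a pair of frames of $\mathcal E_{T(s)}$ over these discs. We write the system and the transition matrix as

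$$M_0=\frac{m+\epsilon X_0}{f},\qquad M_\infty=\Lambda+\frac{\epsilon X_\infty}{\lambda},\qquad\epsilon G'=M_0G-GM_\infty,\tag{5.1}$$

where $m,f,\Lambda$ belong to $C_s$. The *size* of the presentation is the largest of the sup norms of $X_0,X_\infty,G,G^{-1}$. We call it *bounded* if its size is $O(1)$. Formula (3.4) assigns to it forms $B_0$ and $B_\infty$.

Bounded presentations have two properties that we need. First, on any smaller annulus,

$$G=\Phi\operatorname{diag}(q_\alpha)+O(\epsilon),\qquad q^{\pm1}=O(1),\qquad dq=B_0q-qB_\infty+O(\epsilon).\tag{5.2}$$

To see this, put $\mathcal G=\Phi^{-1}G$ and $Z=\Phi^{-1}(X_0\Phi/f-\Phi')$. Then (5.1) reads

$$\epsilon\mathcal G'=[\Lambda,\mathcal G]+\epsilon\bigl(Z\mathcal G-\mathcal GX_\infty/\lambda\bigr).$$

The off-diagonal blocks of $\mathcal G$ are therefore $O(\epsilon)$. The diagonal blocks $q_\alpha$ satisfy the stated equation, because $Z_{\alpha\alpha}d\lambda=B_0-\frac12d\log F_w$.

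Second, the spectrum of $\operatorname{Res}_PB$ tends uniformly to $\mathcal N_P$ as $\epsilon\to0$. Indeed, restrict the residue of the system to its invariant subspace for the eigenvalues near $\theta_P$. There it is conjugate to $\theta_P+\epsilon\operatorname{Res}_PB+O(\epsilon^2)$, apart from the fixed shift over $\infty$. Its conjugacy class does not depend on $s$ or on the frames, so we may compare with the initial data.

### 5.2 Reference Data

We need uniformly bounded frames for the connections $\nabla_{s,\chi}$. Near a given $(s,\chi)$, let the curve (with $\theta$ fixed) and the character (now valued in $\mathbf C^*$) vary over a complex polydisc. The connections form a holomorphic family, since their local models at $\mathcal P$ are constant.

The total space of the affine curves is Stein and has the homotopy type of a graph. By Grauert's theorem [12], the bundle is holomorphically trivial on it. It is also trivial on the families of outer discs.

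Cover $[0,1]\times\mathbb T$ by finitely many compact pieces of such polydiscs, and assign one piece to each $(s,\chi)$. We obtain forms $B_0^*,B_\infty^*$ and transition matrices $q^*$ for $\nabla_{s,\chi}$, with

$$dq^*=B_0^*q^*-q^*B_\infty^*.$$

These data and $(q^*)^{-1}$ are uniformly bounded on level 2. The *reference data* are

$$X_0^*=X(B_0^*),\qquad X_\infty^*=X(B_\infty^*),\qquad G^*=\Phi\operatorname{diag}(q_\alpha^*).$$

They need not satisfy the last equation of (5.1).

### 5.3 Short Step in Time

**Proposition 3.** *Given a bounded presentation of level 1 at time $s$, and $|\tilde s-s|\le\epsilon^2$, there is a bounded presentation of level 1 at time $\tilde s$. Outside fixed small discs around the poles, the two inner systems are related by a gauge transformation $I+O(\epsilon)$.*

*Proof.* The poles move by $O(\epsilon^2)$. Near the boundaries of the small discs, the coefficient $M_0/\epsilon$ of the system is $O(1/\epsilon)$. The regluing matrices in Malgrange's description are therefore $I+O(\epsilon)$.

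Factorizing them gives a new frame over $U_0^1$. Outside the discs it differs from the old one by a holomorphic matrix $J=I+O(\epsilon)$. We keep $M_\infty$ and replace $G$ by $JG$.

The data $m,f,\lambda\Lambda$ change by $O(\epsilon^2)$. Hence $\tilde f\tilde M_0-\tilde m=O(\epsilon)$ outside the discs. This matrix is holomorphic on $U_0^1$, so the estimate holds inside them as well. The outer bound is immediate. Q.E.D.

## 6. Adiabatic Invariant

### 6.1 Almost Invariant Frame

Divide $[0,1]$ into finitely many intervals, independent of $\epsilon$, with the following property. On each interval there are loops $\gamma_1,\dots,\gamma_p$, based at a point $P_0$, that generate $\pi_1(C_s\setminus\mathcal P)$ and have fixed projections to $|\lambda|<R$. These projections stay away from the branch points and from the discs of Proposition 3. We work on one such interval, and identify a neighbourhood $\Sigma$ of the loops for different $s$ by keeping $\lambda$ fixed.

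On $\Sigma$, the matrix $m/f-\mu$ has a bounded inverse on $\ker\Pi$. Given a bounded presentation, put $\psi_0=\phi$ and solve

$$(m/f-\mu)\psi_{j+1}=\psi_j'-\frac{X_0}{f}\psi_j+\sum_{a=0}^j\psi_a\beta_{j-a},\qquad\Pi\psi_{j+1}=0,$$

for $j=0,1,2,3$. Applying $\Pi$ determines the $\ell\times\ell$ matrix $\beta_j$, and applying $I-\Pi$ determines $\psi_{j+1}$. All these matrices are $O(1)$ by Cauchy's estimates. The sums $\psi=\sum_{j\le4}\epsilon^j\psi_j$ and $\beta=\sum_{j\le3}\epsilon^j\beta_j$ satisfy

$$\epsilon\psi'+\psi(\mu+\epsilon\beta)-M_0\psi=O(\epsilon^5),\qquad\beta\,d\lambda+\tfrac12d\log F_w=B_0+O(\epsilon).\tag{6.1}$$

Let $\operatorname{Hol}(\gamma)$ be the transport along $\gamma$ for the equation $dy=(\beta\,d\lambda+\frac12d\log F_w)y$.

A *marking* of the presentation is a matrix $e\in\mathrm{GL}_\ell$, thought of as a basis at $P_0$. We include the norms of $e^{\pm1}$ in the size. The invariant of a marked presentation is

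$$\mathcal I(\gamma)=\chi_s^\epsilon(\gamma)^{-1}\,e^{-1}\operatorname{Hol}(\gamma)\,e,\qquad\gamma\in\{\gamma_1,\dots,\gamma_p\}.\tag{6.2}$$

The reference data have a natural marking $e^*$, for which the transport of $B_0^*$ is $e^*\sigma(\gamma)\chi(\gamma)(e^*)^{-1}$. It is continuous on each compact piece of Section 5.2, so $(e^*)^{\pm1}=O(1)$.

### 6.2 Invariance

**Proposition 4.** *Consider bounded presentations at times $s,\tilde s$ with $|\tilde s-s|\le\epsilon^2$. Suppose that their inner systems are related over $\pi(\Sigma)$ by a gauge transformation $H$ with $H^{\pm1}=O(1)$. Put $u=\tilde\phi^\vee H\psi/\tilde F_w$. Then $u^{\pm1}=O(1)$ near the loops. If $e$ is a bounded marking and $\tilde e=u(P_0)e$, then*

$$\tilde{\mathcal I}(\gamma)=\mathcal I(\gamma)+O(\epsilon^4).$$

*Proof.* Put $\beta^\sharp=\beta+(\mu-\tilde\mu)/\epsilon$, which is $O(1)$. The pair $(H\psi,\beta^\sharp)$ satisfies the first relation of (6.1) for $\tilde M_0$ and $\tilde\mu$.

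Since $\tilde\Pi\tilde\psi=\tilde\phi$, we have $H\psi=\tilde\psi u+v$ with $\tilde\Pi v=0$. Substitution gives

$$\epsilon\tilde\psi\,(u'+u\beta^\sharp-\tilde\beta u)+\epsilon(v'+v\beta^\sharp)-(\tilde M_0-\tilde\mu)v=O(\epsilon^5).\tag{6.3}$$

Apply the projector $I-\tilde\psi\tilde\phi^\vee/\tilde F_w$. It annihilates $\tilde\psi$ and is the identity on $\ker\tilde\Pi$, where $\tilde m/\tilde f-\tilde\mu$ is invertible. We obtain

$$|v|\le O(\epsilon)(|v|+|v'|)+O(\epsilon^5).$$

Starting from $v=O(1)$, five applications of Cauchy's estimate give $v=O(\epsilon^5)$ near the loops. As $H\psi$ has a bounded left inverse, $u^{-1}$ is bounded. Equation (6.3) now gives

$$u'+u\beta^\sharp-\tilde\beta u=O(\epsilon^4).$$

Thus $u(P_0)$ conjugates the transport of $\beta^\sharp$ into that of $\tilde\beta$, up to $O(\epsilon^4)$.

By (4.2), the transport of $\beta^\sharp$ is that of $\beta$ multiplied by $\chi^\epsilon_{\tilde s}(\gamma)/\chi^\epsilon_s(\gamma)$. The factor $\exp\frac12\oint_\gamma d\log F_w=\pm1$ does not depend on $s$. The claim follows. Q.E.D.

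From now on, markings are always carried along by this rule.

## 7. Control of the System by the Invariant

### 7.1 Local Problem at a Pole

**Proposition 5.** *Let $B=b(z)dz/z$ and $B^*=b^*(z)dz/z$, where $b,b^*$ are holomorphic and $O(1)$ on a disc. Suppose that the spectra of $b(0)$ and $b^*(0)$ are sufficiently close to $\mathcal N_P$. Let $h$ be a multivalued solution of*

$$dh=B^*h-hB\tag{7.1}$$

*such that, at a fixed point, $h^{\pm1}=O(1)$ and $h$ changes by $O(\epsilon)$ after one turn. Then on any smaller disc there is a holomorphic $\tilde h$ with $\tilde h^{\pm1}=O(1)$ that satisfies (7.1) up to $O(\epsilon)dz/z$. Moreover, $\tilde h=h+O(\epsilon)$ on compact subsets of the universal cover of the punctured disc.*

*Proof.* Because the exponents are non-resonant, the Frobenius method gives fundamental solutions $\hat Yz^{b(0)}$ and $\hat Y^*z^{b^*(0)}$. The holomorphic factors and their inverses are bounded on smaller discs.

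Put $L\xi=b^*(0)\xi-\xi b(0)$. Then $h=\hat Y^*(z^L\xi)\hat Y^{-1}$ for a constant $\xi$ with $\xi^{\pm1}=O(1)$, and $(e^{2\pi iL}-1)\xi=O(\epsilon)$.

The spectrum of $L$ stays away from the nonzero integers, so $x/(e^{2\pi ix}-1)$ is holomorphic near it. Hence $L\xi=O(\epsilon)$. The matrix $\tilde h=\hat Y^*\xi\hat Y^{-1}$ has the required properties. Q.E.D.

### 7.2 Global Problem

We call a marked presentation *close* if $(X_0,X_\infty,G,e)$ differs by $O(\epsilon)$ from the reference data of $(s,\chi_s^\epsilon)$.

**Proposition 6.** *Let a bounded marked presentation of level $\rho$ satisfy $\mathcal I(\gamma_j)=\sigma(\gamma_j)+O(\epsilon)$ for all $j$. For any fixed $\rho'<\rho$, a gauge transformation that is bounded together with its inverse turns it into a close presentation of level $\rho'$.*

*Proof.* We lower the level slightly a finite number of times without further comment.

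(i) *Inner chart.* Let $h$ be the multivalued solution of $dh=B_0^*h-hB_0$ with $h(P_0)=e^*e^{-1}$. By (6.1) and the hypothesis, its continuation along each $\gamma_j$ returns to $e^*e^{-1}+O(\epsilon)$. The same then holds along any fixed loop.

Cover the part of $C_s$ over the inner disc by finitely many coordinate discs, each point of $\mathcal P$ lying in only one of them. This cover can be chosen locally independent of $s$. On a disc without a point of $\mathcal P$, take a branch of $h$. On the others, take the matrix supplied by Proposition 5. These local matrices are bounded together with their inverses, and they differ by $O(\epsilon)$ on overlaps.

A partition of unity joins them into a smooth matrix whose $\bar\partial$-derivative is $O(\epsilon)$. We remove this derivative by integrating against the Cauchy–Weierstrass kernel

$$\frac{\phi^\vee(Q)\phi(P)}{\lambda(Q)-\lambda(P)}\,\frac{d\lambda(Q)}{F_w(Q)}.$$

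On the affine curve, its only singularity is a simple pole of residue one at $Q=P$. It depends continuously on $s$, so the correction is uniformly $O(\epsilon)$. The result is a holomorphic $h_0$ with

$$h_0^{\pm1}=O(1),\qquad h_0(P_0)e=e^*+O(\epsilon),\qquad dh_0=B_0^*h_0-h_0B_0+O(\epsilon),$$

where the last error is measured as a logarithmic form.

(ii) *Outer chart.* On each of the $r$ annuli, put $k=(q^*)^{-1}h_0q$. By (5.2),

$$dk=B_\infty^*k-kB_\infty+O(\epsilon).$$

The exact solution with the same value at one point stays within $O(\epsilon)$ of $k$ during one turn. Since $k$ is single-valued, Proposition 5 applies with $z=1/\lambda$. It gives a holomorphic $h_\infty$ on each outer disc, with $h_\infty=k+O(\epsilon)$ on the annulus.

(iii) *Gauge transformation.* Apply $\hat h_0$ in the inner chart and $\operatorname{diag}(h_\infty(P_\alpha))$ in the outer chart. These commute with $m$ and $\Lambda$ respectively, so the presentation remains bounded. By the covariance of (3.3), its forms become $B^*+O(\epsilon)$. By (5.2), its transition matrix becomes

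$$\Phi\operatorname{diag}(h_0qh_\infty^{-1})+O(\epsilon)=G^*+O(\epsilon).$$

Finally, apply $I+\epsilon\xi$ in each chart, with $\xi$ from Proposition 1. This replaces $X$ by $X(B)+O(\epsilon)=X^*+O(\epsilon)$, and it changes $G$ by $O(\epsilon)$.

The total inner transformation is $\hat h_0+O(\epsilon)$. Hence $u=h_0+O(\epsilon)$ in Proposition 4, and the new marking is $e^*+O(\epsilon)$. Q.E.D.

### 7.3 Recovery of the Level

Proposition 6 loses part of the domain. As it will be used about $\epsilon^{-2}$ times, the loss must be made good at every step.

**Proposition 7.** *After a gauge transformation $I+O(\epsilon)$, a close presentation of level $1/2$ extends to a bounded presentation of level $3/2$.*

*Proof.* Factorize $G(G^*)^{-1}=J_+J_-$. The matrix $G_1=J_+^{-1}G=J_-G^*$ continues outward to $|\lambda|<6R$.

On this wider annulus, factorize $(G^*)^{-1}G_1=\tilde J_+\tilde J_-$. The matrix $G_2=G_1\tilde J_-^{-1}=G^*\tilde J_+$ is holomorphic on $2R<|\lambda|<6R$, and equals $G^*+O(\epsilon)$ there.

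Apply the gauge transformations $J_+^{-1}$ and $\tilde J_-$ in the two charts. On level $1/4$ we still have $fM_0=m+O(\epsilon)$ and $\lambda M_\infty=\lambda\Lambda+O(\epsilon)$. The relation $\epsilon G_2'=M_0G_2-G_2M_\infty$ continues $M_0$ outward and $M_\infty$ inward. Since $G^*\Lambda(G^*)^{-1}=m/f$, both estimates persist on level $3/2$. Q.E.D.

## 8. Proof of the Theorem

### 8.1 Estimate for All Times

**Proposition 8.** *For all sufficiently small $\epsilon$ and every $s\in[0,1]$, the connection $\mathcal E_{T(s)}$ has a presentation of level 1 that differs by $O(\epsilon)$ from the reference data of $(s,\chi_s^\epsilon)$.*

*Proof.* At $s=0$, conjugate $M^0$ to $m/f$ and to $\Lambda$ as in Section 3.2. This gives a bounded presentation of level 2 whose forms represent $\nabla[M^0,M^1]$ up to $O(\epsilon)$. With a suitable fixed marking, Proposition 6 applies and proves the claim at $s=0$.

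It now suffices to carry the claim across one interval of Section 6.1. Choose $K_0$ so that the marked reference data have size at most $K_0-1$. At the left end of the interval, give the presentation the marking $e^*$. For small $\epsilon$ its size is at most $K_0$, and by (6.1) we have $|\mathcal I-\sigma|\le K_1\epsilon$ for some constant $K_1$.

Call a marked presentation *good* if it has level 1, size at most $K_0$, and $|\mathcal I-\sigma|\le(K_1+1)\epsilon$. Given a good presentation at time $s$, and $0\le\tilde s-s\le\epsilon^2$, perform four operations:

1. Move to time $\tilde s$ by Proposition 3.
2. Pass to a close presentation of level $1/2$ by Proposition 6.
3. Extend it to level $3/2$ by Proposition 7.
4. Pass to a close presentation of level 1 by Proposition 6.

By Proposition 4, each operation changes $\mathcal I$ by $O(\epsilon^4)$. In particular, the hypothesis of Proposition 6 holds both times. The outcome lies within $K_2\epsilon$ of the reference data, and $\mathcal I$ has changed by at most $K_2\epsilon^4$. The constant $K_2$ depends on $K_0$ and $K_1$, but not on the number of steps already taken.

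Take $\epsilon$ so small that $2K_2\epsilon\le1$. Then the new size is again at most $K_0$. Any point of the interval is reached in at most $2\epsilon^{-2}$ steps, so the total change of $\mathcal I$ is at most $2K_2\epsilon^2\le\epsilon$. By induction, every presentation obtained is good and lies within $K_2\epsilon$ of the reference data. Q.E.D.

### 8.2 Return to the Residue Matrices

Let $(s,\chi_s^\epsilon)\in\mathcal K$. Then $G^*=(H_0^*)^{-1}H_\infty^*$, with factors that are holomorphic and invertible in the two charts. By factorization near the identity, the factors can be chosen locally bounded on each piece of Section 5.2. By compactness, they and their inverses are uniformly bounded. They conjugate $m/f$ and $\Lambda$ to a single rational matrix $M^*$, which represents $E(W_{s,\chi})$.

For the presentation of Proposition 8, we have $H_0^*G(H_\infty^*)^{-1}=I+O(\epsilon)$. This matrix factorizes as well. Hence $\mathcal E_{T(s)}$ is trivial, with a global frame given by $(I+\epsilon\xi_0)H_0^*$ and $(I+\epsilon\xi_\infty)H_\infty^*$, where the $\xi$'s are bounded.

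By Malgrange's theorem, the solution is regular at $T(s)$ and is conjugate to the matrix $M$ of the system in this frame. In the inner chart, $M=M^*+\epsilon\tilde M^1$ with

$$f\tilde M^1=H_0^*X_0^*(H_0^*)^{-1}+f(H_0^*)'(H_0^*)^{-1}+[\xi_0,fM^*]+O(\epsilon).$$

The analogous formula holds in the outer chart. Thus the residues of $\tilde M^1$ are bounded. The commutator does not contribute to (3.3), and the first two terms give $\nabla_{s,\chi}$ by covariance. The theorem is proved. Q.E.D.

### 8.3 Size of the Exceptional Set

**Corollary.** *Suppose that $T(s)$ is real-analytic, and let $\eta>0$. For small $\epsilon$, the conclusion of the theorem holds for all $s$ outside a set of measure less than $\eta$, with constants depending on $\eta$.*

*Proof.* Let $\Gamma\subset H_1(C,\mathbf Z)$ consist of the cycles on which the period of $dS_s$ is independent of $s$. This sublattice is primitive. The characters trivial on $\Gamma$ therefore form a connected torus $\mathbb T_0$, which contains every $\chi_s^\epsilon$.

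For $\gamma\notin\Gamma$, the phase in (4.2) is a nonconstant analytic function of $s$. Hence $\int_0^1a(s)\chi_s^\epsilon(\gamma)\,ds\to0$ for every continuous $a$. By Weyl's criterion, $(s,\chi_s^\epsilon)$ becomes equidistributed in $[0,1]\times\mathbb T_0$.

The bundles $E(W_{s,\chi})$ have degree zero, so $\mathcal Z$ is the analytic set where $H^0(E(W_{s,\chi})(-1))\neq0$. It misses $(0,1)$, and so it has measure zero in $[0,1]\times\mathbb T_0$. Take for $\mathcal K$ the complement of a sufficiently small open neighbourhood of $\mathcal Z$. Q.E.D.

### 8.4 Remarks on the Result

(i) *The slow variables are visible in the spectrum.* At the times covered by the theorem, $\det(w-fM)=F_s^\ell+O(\epsilon)$. Away from the poles and branch points, the $\ell$ eigenvalues of $M$ near $\mu$ are $\mu+\epsilon\kappa+o(\epsilon)$. By (3.3), $\kappa\,d\lambda$ runs over the eigenvalues of $\nabla[M^*,0]-\nabla_{s,\chi}$.

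(ii) *The reduced problem is a general isomonodromic problem.* By Proposition 2, every non-resonant logarithmic connection on $W$ occurs as initial data, provided that $E(W)$ is trivial. The marked curve determines $T$ up to an affine transformation, because $\lambda-T_1$ is determined up to a factor by its divisor. Hence the marked curve moves whenever the poles move nontrivially.

For $F=w^2-p(\lambda)$, every hyperelliptic curve of genus $N-2$ occurs as $C_0$. In particular, $2\ell\times2\ell$ Schlesinger systems with four singular points reduce to the rank $\ell$ isomonodromy equations on a marked torus studied in [16, 14].

(iii) *Constant $A$-periods give the wrong motion in general.* Let $N\ge3$, and move only $T_i$, with velocity $v$. Let $d\Omega_i$ be the differential of [20]. It has vanishing $A$-periods, and its singular parts are $\theta_P\,d\lambda/(\lambda-T_i)^2$ at the points over $T_i$. Equation (4.1) agrees with $\partial_s\,dS=v\,d\Omega_i$ only if all periods of $v\,d\Omega_i$ are imaginary.

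These periods cannot all vanish. Otherwise $(\lambda-T_i)\Omega_i$ would be a regular function on the affine curve with growth $O(\lambda)$. Since $w$ has degree $N-1\ge2$, it would be a linear function of $\lambda$, and the $\theta_P$ over $T_i$ would coincide. Thus, for any choice of $A$-cycles, the equation of [20] holds for at most one real line of velocities $v$.

## 9. Conclusion

We have extended the modulation theory of the Schlesinger equation to smooth spectral curves of arbitrary multiplicity, and have proved the extended theory with error $O(\epsilon)$. The results are these:

- The curve follows the real Whitham equation (4.1), whatever its multiplicity.
- The eigenvector bundle follows an isomonodromic deformation on the curve, and every non-resonant logarithmic connection on that bundle can occur.
- The fast motion is the explicit unitary character (4.2).
- The estimate holds for the underlying bundle at all times, including the poles of the solution.

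Some questions are not settled here. The theorem stops when $C_s$ becomes singular, and it excludes resonant exponents of the reduced connection. It does not cover reducible curves whose components have different multiplicities, nor does it determine the constant conjugation of the $A_i$. It would also be natural to compare the tau function of the Schlesinger system with that of the reduced problem on $C_s$. This requires one more order of the expansion than we have established.
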